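\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[center]{titlesec}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}

\begin{document}

\title{Anti-invariant cohomology and the smooth topology\\ of almost complex 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
Q. Tan, H. Wang, Y. Zhang and P. Zhu showed that a generic almost complex structure $J$ on a closed 4-manifold has no nonzero closed anti-invariant 2-form. We show that the existence of such a form constrains the smooth structure, even if $J$ is neither integrable nor tamed. All Seiberg--Witten basic classes are supported on the zero curves of the form. Moreover the manifold is symplectic, unless a connected component of the zero set supports a null-homologous effective divisor. It follows that $h_J^-\le 2p_g$ for every $J$ on a K\"ahler surface of positive Kodaira dimension, and that $h_J^-=0$ for every $J$ on infinitely many exotic K3 surfaces.
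\\

\noindent{\bf Keywords} Almost complex 4-manifold $\cdot$ $J$-anti-invariant cohomology $\cdot$ Seiberg--Witten basic class $\cdot$ Symplectic form

\section{Introduction}

Let $(M,J)$ be a closed connected almost complex 4-manifold. In their comparison of the tamed and compatible symplectic cones, T.-J. Li and W. Zhang \cite{LZ} singled out the subspaces $H_J^+$ and $H_J^-$ of $H^2(M;\R)$ whose elements have a $J$-invariant, respectively $J$-anti-invariant, closed representative. T. Draghici, Li and Zhang \cite{DLZ1} proved that these subspaces are complementary. For a complex surface the dimension $h_J^-$ of $H_J^-$ is $2p_g$. Thus $h_J^-$ serves as a geometric genus for almost complex structures.

Q. Tan, H. Wang, Y. Zhang and P. Zhu \cite{TWZZ} proved that $h_J^-=0$ on an open dense set of almost complex structures, as had been conjectured in \cite{DLZ2}. This leaves open which manifolds carry an exceptional structure, with $h_J^->0$, and how large $h_J^-$ can be on a given manifold.

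For a complex surface, the condition $p_g>0$ has two strong consequences. First, the surface is either K\"ahler or elliptic with null-homologous fibres (see \cite{BHPV,Bu,La}). Second, in the K\"ahler case E. Witten \cite{Wi} showed that each Seiberg--Witten basic class comes from a splitting of a canonical divisor into two effective parts. The non-K\"ahler case was studied by O. Biquard \cite{Bi}.

Much less is known without integrability. The closest earlier result is due to L. Bonthrone and W. Zhang \cite{BZ}. They proved that the zero set of a nonzero closed anti-invariant form supports a $J$-holomorphic divisor in the canonical class $K_J$, and they discussed its relation to Seiberg--Witten theory. In \cite{DLZ2}, $h_J^-$ is computed for structures which share a Hermitian metric with an integrable one. If $J$ is tamed by a symplectic form, then $h_J^-\le b^+-1$ by \cite{DLZ1}, the basic classes are orthogonal to $H_J^-$ by C. H. Taubes' existence theorem for curves \cite{T3}, and $J$ is almost K\"ahler by the recent preprint \cite{OAI}. These last three results presuppose a symplectic form.

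In this paper we prove counterparts of both classical facts for arbitrary $J$. We identify a curve with its Poincar\'e dual in $H^2(M;\R)$.

\begin{theo}\label{thm1}
Let $(M,J)$ be a closed connected almost complex 4-manifold with $b^+\ge2$. Let $\alpha\not\equiv0$ be a closed $J$-anti-invariant 2-form, and let $C_1,\dots,C_n$ be the irreducible $J$-holomorphic curves in its zero set. Then for every Seiberg--Witten basic class $c$ of $M$, both
$$K_J+c\qquad\mbox{and}\qquad K_J-c$$
are linear combinations of $C_1,\dots,C_n$ with non-negative coefficients. In particular, all basic classes are orthogonal to $H_J^-$, and hence lie in $H_J^+$.
\end{theo}

\begin{theo}\label{thm2}
Let $(M,J)$ be a closed connected almost complex 4-manifold, and let $\alpha\not\equiv0$ be a closed $J$-anti-invariant 2-form with zero set $Z$. Then at least one of the following holds.
\begin{itemize}
\item[\rm(i)] $M$ is symplectic, and $\alpha$ is a $C^\infty$-limit of symplectic forms.
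\item[\rm(ii)] Some connected component of $Z$ is the support of an effective divisor whose class in $H^2(M;\R)$ is zero.
\end{itemize}
If no nonzero effective divisor supported in $Z$ is null-homologous, then {\rm(i)} holds and $J$ is homotopic to an almost K\"ahler structure.
\end{theo}

Alternative (ii) corresponds to the non-K\"ahler elliptic surfaces and cannot be omitted; see Remark \ref{rem:ell}.

For a closed oriented 4-manifold $M$ which admits almost complex structures, put
$$h^-(M)=\max_J h_J^-,$$
where $J$ runs over all almost complex structures inducing the orientation, in all homotopy classes. Theorem \ref{thm1} bounds this number in terms of the smooth structure.

\begin{cor}\label{cor}
{\rm(a)} If $M$ is symplectic of positive Kodaira dimension, then $h^-(M)\le b^+-1$. If $M$ is a K\"ahler surface of positive Kodaira dimension, then $h^-(M)=2p_g$.

{\rm(b)} Each of the values $0,1,2$ is taken by $h^-(M)$ on infinitely many pairwise non-diffeomorphic manifolds $M$ homeomorphic to the K3 surface.

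{\rm(c)} If $N$ is a closed oriented hyperbolic 3-manifold, then $h^-(S^1\times N)=0$.
\end{cor}

Thus the integrable structure maximizes $h_J^-$ on the K\"ahler surfaces in (a), and the maximum detects exotic smooth structures. On the manifolds with $h^-(M)=0$, the generic vanishing of \cite{TWZZ} holds with no exceptions at all.

The main analytic step is Proposition \ref{prop:ineq}. It extends Taubes' inequality $|c\cdot[\omega]|\le K\cdot[\omega]$ from symplectic forms \cite{T2} to a class of harmonic forms with no transversality assumption on their zeros. We perturb the Seiberg--Witten equations by a large harmonic form, as in \cite{Wi,T1,LeB,T4}. The sharp constant is obtained by keeping the gradient term of the Weitzenb\"ock formula in the limit. We then apply the inequality to $\alpha+t\Omega$, where $\Omega$ is a closed form which tames $J$ along as much of $Z$ as homology permits. The forms $\Omega$ come from D. Sullivan's duality argument \cite{Su}, and the perturbation is modelled on R. Gompf's way of making a Lagrangian surface symplectic \cite[Lemma 1.6]{Go}.

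In \S2 we collect what is needed on curves and spinors. Theorem \ref{thm1} is proved in \S3, Theorem \ref{thm2} in \S4, and Corollary \ref{cor} in \S5.

\section{Definitions and Preliminaries}

All manifolds are closed and connected unless stated otherwise. On an oriented Riemannian 4-manifold $(M,g)$ we normalize the inner product of self-dual forms by
$$\eta\wedge\eta'=2\langle\eta,\eta'\rangle\,d\mu_g .$$
The $g$-compatible almost complex structures inducing the orientation correspond, through $F=g(J\cdot,\cdot)$, to the self-dual forms $F$ of length one. The $J$-anti-invariant forms are the self-dual forms orthogonal to $F$. They vanish on every complex line.

A 2-form $\Omega$ {\it tames} $J$ at $x$ if $\Omega(v,Jv)>0$ for all nonzero $v\in T_xM$. In that case $\Omega\wedge\Omega>0$ and $\Omega\wedge F>0$ at $x$.

A 2-form $G$ with $G\wedge G>0$ determines a homotopy class of almost complex structures. We write $K_G=-c_1$ for its canonical class. It does not change along a path of such forms, and $K_F=K_J$.

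\begin{lem}\label{lem:bar}{\rm(cf. \cite{Ba})}
Let $\omega\not\equiv0$ be a closed self-dual 2-form on $(M,g)$, with zero set $Z$. There are smooth functions $\chi_k:M\to[0,1]$, each vanishing near $Z$, such that
$$\int_M(1-\chi_k)\,d\mu_g\to0,\qquad \int_M|d\chi_k|\,d\mu_g\to0 .$$
\end{lem}

\begin{proof}
The form $\omega$ is harmonic, so by C. B\"ar's theorem \cite{Ba} the compact set $Z$ has Hausdorff dimension at most $2$. Cover it by finitely many balls with radii $r_j$ satisfying $\sum r_j^3<1/k$. For each ball take a function with values in $[0,1]$ which vanishes on the ball, equals $1$ outside the doubled ball, and has gradient $O(1/r_j)$. Let $\chi_k$ be the product of these functions.
\end{proof}

An {\it irreducible $J$-holomorphic curve} is the image of a simple $J$-holomorphic map from a closed connected Riemann surface. Such a map is an embedding outside a finite set. Two distinct irreducible curves meet in finitely many points, and their intersection number is positive if they meet (see \cite[Appendix E]{MS}). An {\it effective divisor} is a finite combination of irreducible curves with non-negative integer coefficients.

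\begin{prop}\label{prop:BZ}{\rm(\cite[Theorem 1.1]{BZ})}
Let $\alpha\not\equiv0$ be a closed $J$-anti-invariant 2-form on an almost complex 4-manifold. Its zero set is a finite, possibly empty, union of irreducible $J$-holomorphic curves $C_1,\dots,C_n$, and $K_J=\sum m_iC_i$ for some integers $m_i>0$.
\end{prop}

Since $\alpha$ vanishes on the $C_i$, we have
\begin{equation}\label{eq:Ka}
K_J\cdot[\alpha]=0 .
\end{equation}

The next lemma is a localized form of Sullivan's criterion \cite{Su}.

\begin{lem}\label{lem:pos}
Let $Y$ be a union of irreducible $J$-holomorphic curves $C_1,\dots,C_k$. If $\fa\in H^2(M;\R)$ satisfies $\fa\cdot C_i>0$ for all $i$, then $\fa$ has a closed representative which tames $J$ on a neighbourhood of $Y$.
\end{lem}

\begin{proof}
Let $\mathcal L$ be the compact space of complex lines in $TM|_Y$. A 2-form $\eta$ defines a continuous function $\hat\eta$ on $\mathcal L$ by $\hat\eta(\ell)=\eta(v,Jv)$, where $v\in\ell$ is a unit vector. Fix a representative $\Omega_0$ of $\fa$, and suppose that no form $\Omega_0+d\theta$ gives a strictly positive function.

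The strictly positive functions form an open convex cone in $C^0(\mathcal L)$. By the Hahn--Banach and Riesz theorems there is a nonzero positive measure $\lambda$ on $\mathcal L$ such that the current $S(\eta)=\int\hat\eta\,d\lambda$ satisfies
$$S(d\theta)=0\ \mbox{ for all }\theta,\qquad S(\Omega_0)\le0 .$$
Thus $S$ is a cycle of finite mass, hence a normal current, and it is supported in $Y$.

Choose a finite set $\Sigma$ such that $Y\setminus\Sigma$ is the disjoint union of the connected embedded surfaces $C_i\setminus\Sigma$. By the constancy theorem \cite[4.1.31]{Fe}, $S$ agrees on $M\setminus\Sigma$ with a current of integration $\sum a_iC_i$, where $a_i\in\R$. The difference is a normal 2-current with finite support, so it vanishes \cite[4.1.20]{Fe}.

Testing $S$ on $hF$, with $h\ge0$ supported near a point of $C_i\setminus\Sigma$, gives $a_i\ge0$. Since $S(F)=\lambda(\mathcal L)>0$, some $a_i$ is positive. Hence $S(\Omega_0)=\sum a_i\,\fa\cdot C_i>0$, a contradiction. So some representative tames $J$ at every point of $Y$, and therefore near $Y$.
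\end{proof}

We turn to spinors; see \cite{Mo} for background. Let $\fs$ be a spin$^c$ structure on $(M,g)$, with spinor bundles $S^\pm$. Hermitian products are complex linear in the first variable, and unit vectors satisfy $e\cdot e=-1$. In an oriented orthonormal frame, a 2-form acts by $\rho(\eta)=\sum_{j<k}\eta(e_j,e_k)\,e_je_k$. For $\psi\in S^+$ define a real self-dual form $\sigma(\psi)$ by
$$\sigma(\psi)(e_j,e_k)=\langle i\,e_je_k\psi,\psi\rangle,\qquad j\ne k .$$
In suitable orthonormal bases $\sigma$ is the Hopf map $(z_1,z_2)\mapsto(|z_1|^2-|z_2|^2,\,2\bar z_1z_2)$. For self-dual $\eta$ we have
\begin{equation}\label{eq:alg}
|\sigma(\psi)|=|\psi|^2,\qquad \big\langle\tfrac i2\rho(\eta)\psi,\psi\big\rangle=\langle\eta,\sigma(\psi)\rangle .
\end{equation}
If $|\eta|=1$, then $\frac i2\rho(\eta)$ is a Hermitian involution of $S^+$. By \eqref{eq:alg}, its fixed vectors satisfy $\sigma(\psi)=|\psi|^2\eta$. The canonical spin$^c$ structure of a unit self-dual form $F$ has first Chern class $-K_F$, and it has a global unit spinor $u$ with $\sigma(u)=F$.

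A unitary connection $A$ on the determinant line gives a connection $\nabla_A$ on spinors and a Dirac operator $D_A$. We write $\Theta_A$ for $i$ times the curvature of $A$. This real closed form represents $2\pi c_1(\fs)$. Let $s$ be the scalar curvature, let $\delta$ be the codifferential, and let $\Delta=\delta d$ on functions.

\begin{lem}\label{lem:spin}{\rm(cf. \cite{Mo,Sc,T1})}
Let $\psi$ be a section of $S^+$ over an open set. Put $\sigma=\sigma(\psi)$ and $\tau={\rm Im}\langle\nabla_A\psi,\psi\rangle$. Then
\begin{align}
|\nabla\sigma|^2&=4|\psi|^2|\nabla_A\psi|^2-4|\tau|^2,\label{eq:hopf}\\
(\delta\sigma)(X)&=2\,{\rm Re}\langle D_A\psi,iX\cdot\psi\rangle-2\tau(X).\label{eq:div}
\end{align}
If $D_A\psi=0$, then
\begin{equation}\label{eq:weitz}
\Big(|\nabla_A\psi|^2+\frac s4|\psi|^2+\frac12\Delta|\psi|^2\Big)d\mu_g=\frac12\,\Theta_A\wedge\sigma .
\end{equation}
\end{lem}

\begin{proof}
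At $(1,0)$ the differential of the Hopf map sends $(p,q)$ to $(2\,{\rm Re}\,p,\,2q)$. By equivariance and homogeneity,
$$|d\sigma_\psi(\phi)|^2=4|\psi|^2|\phi|^2-4({\rm Im}\langle\phi,\psi\rangle)^2 .$$
Since $\nabla\sigma=d\sigma_\psi(\nabla_A\psi)$, this gives \eqref{eq:hopf}. Next,
$$(\delta\sigma)(e_k)=-2\,{\rm Re}\sum_{j\ne k}\langle i\,e_je_k\nabla_{A,j}\psi,\psi\rangle,\qquad
\sum_{j\ne k}e_je_k\nabla_{A,j}\psi=-e_kD_A\psi-\nabla_{A,k}\psi .$$
As $ie_k$ is Hermitian, \eqref{eq:div} follows. Finally, pair the Weitzenb\"ock formula
$$D_A^2=\nabla_A^*\nabla_A+\frac s4-\frac i2\rho(\Theta_A)$$
with $\psi$ and use \eqref{eq:alg}. This gives \eqref{eq:weitz}.
\end{proof}

For a closed self-dual form $\omega$ and a number $r>0$, consider
\begin{equation}\label{eq:SW}
D_A\psi=0,\qquad \Theta_A^+=r\big(\omega-\sigma(\psi)\big).
\end{equation}
After a constant rescaling of $\psi$, these are the Seiberg--Witten equations with perturbation $r\omega$. When $b^+\ge2$, a {\it basic class} is the real first Chern class of a spin$^c$ structure with nonzero Seiberg--Witten invariant. We use the following standard facts.

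\begin{prop}\label{prop:SW}{\rm(cf. \cite{Mo,T1,Wi})}
{\rm(1)} Let $b^+\ge2$. If $\fs$ has nonzero invariant, then \eqref{eq:SW} has a solution for every $g$, $\omega$ and $r$. If $c$ is a basic class, so is $-c$.

{\rm(2)} Let $\omega_0$ be a symplectic form. If $b^+\ge2$, then $K_{\omega_0}$ is a basic class. If $b^+=1$, let $g$ be any metric and $\omega$ a closed self-dual form with $[\omega]\cdot[\omega_0]>0$. Then \eqref{eq:SW} has a solution for all large $r$ in the canonical spin$^c$ structure of $\omega_0$.
\end{prop}

In the last statement, large $r$ puts $(g,r\omega)$ in the chamber where Taubes' theorem gives the invariant $\pm1$.

\section{Proof of Theorem \ref{thm1}}

We first establish the inequality on which the theorem rests.

\begin{prop}\label{prop:ineq}
Let $\omega\not\equiv0$ be a closed self-dual 2-form on an oriented Riemannian 4-manifold $(M,g)$. Let $G$ be a 2-form, not necessarily closed, such that everywhere
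$$G\wedge G>0,\qquad G\wedge\omega\ge0 .$$
If \eqref{eq:SW} has solutions in the spin$^c$ structure $\fs$ for arbitrarily large $r$, then
$$\big(c_1(\fs)+K_G\big)\cdot[\omega]\ge0 .$$
\end{prop}

\begin{proof}
Let $Z$ and $\chi_k$ be as in Lemma \ref{lem:bar}, and put $c=c_1(\fs)$. Set
$$B_k=\frac14\int_M\Big(\chi_k\frac{|\nabla\omega|^2}{|\omega|}+s|\omega|\Big)d\mu_g .$$
We shall show that
\begin{equation}\label{eq:two}
B_k\le\pi\,c\cdot[\omega]\ \mbox{ for every }k,\qquad \lim_{k\to\infty}B_k=-\pi K_G\cdot[\omega].
\end{equation}
These two statements imply the proposition.

\vskip6pt
{\it The upper bound.} Let $(A,\psi)$ solve \eqref{eq:SW} with parameter $r$, and write $\sigma_r=\sigma(\psi)$. Since $\omega$ is closed and $\omega-\sigma_r$ is self-dual,
$$\frac12\int_M\Theta_A\wedge\sigma_r
=\frac12\int_M\Theta_A\wedge\omega-\frac12\int_M\Theta_A^+\wedge(\omega-\sigma_r)
=\pi\,c\cdot[\omega]-r\|\omega-\sigma_r\|_{L^2}^2 .$$
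Integrating \eqref{eq:weitz} therefore gives
\begin{equation}\label{eq:energy}
\int_M\Big(|\nabla_A\psi|^2+\frac s4|\sigma_r|+r|\omega-\sigma_r|^2\Big)d\mu_g=\pi\,c\cdot[\omega].
\end{equation}
In particular $r\|\omega-\sigma_r\|^2_{L^2}\le C(1+\|\omega-\sigma_r\|_{L^2})$, with $C$ independent of $r$. Hence $\sigma_r\to\omega$ in $L^2$ as $r\to\infty$.

Let $\Xi$ be a smooth section of $T^*M\otimes\Lambda_g^+$. By \eqref{eq:hopf},
$$\langle\nabla\sigma_r,\Xi\rangle\le2|\psi|\,|\nabla_A\psi|\,|\Xi|\le|\nabla_A\psi|^2+|\sigma_r|\,|\Xi|^2$$
at every point, including the zeros of $\psi$. Inserting this in \eqref{eq:energy} and integrating by parts, we get
$$\int_M\Big(\langle\sigma_r,\nabla^*\Xi\rangle-|\sigma_r|\,|\Xi|^2+\frac s4|\sigma_r|\Big)d\mu_g\le\pi\,c\cdot[\omega].$$
Let $r\to\infty$ and integrate by parts again:
$$\int_M\Big(\langle\nabla\omega,\Xi\rangle-|\omega|\,|\Xi|^2+\frac s4|\omega|\Big)d\mu_g\le\pi\,c\cdot[\omega].$$
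Now take $\Xi=\chi_k\nabla\omega/(2|\omega|)$, which is smooth on $M$. The first two terms of the integrand add up to $(2\chi_k-\chi_k^2)|\nabla\omega|^2/(4|\omega|)$. Since $2\chi_k-\chi_k^2\ge\chi_k$, the first part of \eqref{eq:two} follows.

\vskip6pt
{\it The limit.} The forms $G^++tG^-$, $0\le t\le1$, all have positive square. So $F'=G^+/|G^+|$ is a smooth unit self-dual form with
$$K_{F'}=K_G,\qquad\langle F',\omega\rangle\ge0 .$$
We now work in the canonical spin$^c$ structure of $F'$. Let $u$ be a unit spinor with $\sigma(u)=F'$, and fix a smooth connection $A'$ on the determinant line over all of $M$. On $M\setminus Z$ put
$$u'=u+\frac i2\rho\Big(\frac{\omega}{|\omega|}\Big)u,\qquad \psi_0=|\omega|^{1/2}\frac{u'}{|u'|}.$$
By \eqref{eq:alg},
$$|u'|^2=2+2\langle F',\omega\rangle/|\omega|\ge2,$$
so $\psi_0$ is well defined. It is fixed by $\frac i2\rho(\omega/|\omega|)$, whence $\sigma(\psi_0)=\omega$. The lower bound for $|u'|$ also gives
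\begin{equation}\label{eq:grad}
|\nabla_{A'}\psi_0|\le C|\omega|^{1/2}\Big(1+\frac{|\nabla\omega|}{|\omega|}\Big).
\end{equation}

Define a real 1-form $a$ and a connection $A_0$ on $M\setminus Z$ by
$$a=-|\omega|^{-1}\,{\rm Im}\langle\nabla_{A'}\psi_0,\psi_0\rangle,\qquad\nabla_{A_0}=\nabla_{A'}+ia .$$
Then $\Theta_{A_0}=\Theta_{A'}-2\,da$. By \eqref{eq:grad}, the function $|a|\,|\omega|$ is bounded on $M\setminus Z$.

By construction ${\rm Im}\langle\nabla_{A_0}\psi_0,\psi_0\rangle=0$. Thus \eqref{eq:hopf} gives $|\nabla_{A_0}\psi_0|^2=|\nabla\omega|^2/(4|\omega|)$. Moreover $\delta\omega=0$, and $X\mapsto iX\cdot\psi_0$ is a real isomorphism from $T_xM$ onto $S^-_x$ for $x\notin Z$. So \eqref{eq:div} gives $D_{A_0}\psi_0=0$. Consequently \eqref{eq:weitz} becomes the identity
$$\frac14\Big(\frac{|\nabla\omega|^2}{|\omega|}+s|\omega|\Big)d\mu_g
=\frac12\,\Theta_{A'}\wedge\omega-d(a\wedge\omega)-\frac12\Delta|\omega|\,d\mu_g$$
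on $M\setminus Z$. Multiply it by $\chi_k$ and integrate. Both $a\wedge\omega$ and $d|\omega|$ are bounded. After an integration by parts, the last two terms therefore contribute at most $C\int_M|d\chi_k|\,d\mu_g$ in absolute value. By Lemma \ref{lem:bar},
$$\lim_{k\to\infty}B_k=\frac12\int_M\Theta_{A'}\wedge\omega=-\pi K_G\cdot[\omega].$$
This proves \eqref{eq:two}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}.}
Choose a $J$-compatible metric $g$, with fundamental form $F$. Let $c$ be a basic class. Since $F\wedge\alpha=0$, Propositions \ref{prop:SW} and \ref{prop:ineq} apply with $G=F$ to both $\omega=\alpha$ and $\omega=-\alpha$. Together with \eqref{eq:Ka}, this gives
\begin{equation}\label{eq:orth}
c\cdot[\alpha]=K_J\cdot[\alpha]=0 .
\end{equation}
As $\alpha$ is arbitrary, $c$ is orthogonal to $H_J^-$. The orthogonal complement of $H_J^-$ is $H_J^+$ by \cite{DLZ1}, so the last assertion of the theorem is proved.

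Let $\Gamma\subset H^2(M;\R)$ be the convex cone generated by $C_1,\dots,C_n$; it is $\{0\}$ if $n=0$. Being finitely generated, $\Gamma$ is closed. Its dual cone is
$$\Gamma^*=\{\fa\in H^2(M;\R)\mid\fa\cdot C_i\ge0\mbox{ for all }i\}.$$
Since $-c$ is also basic, it suffices to prove $K_J+c\in\Gamma$. By duality this amounts to
\begin{equation}\label{eq:goal}
(K_J+c)\cdot\fa\ge0\quad\mbox{for all }\fa\in\Gamma^* .
\end{equation}

\vskip6pt
{\it Splitting the zero set.} Let $I_0=\{i\mid-C_i\in\Gamma\}$, and let $I_1$ be the set of the remaining indices. Write $Z_0$ and $Z_1$ for the corresponding unions of curves. Either may be empty.

We claim that $Z_0\cap Z_1=\emptyset$. If $i\in I_0$, there is a relation $\sum d_jC_j=0$ with all $d_j\ge0$ and $d_i>0$. Every index $j$ with $d_j>0$ lies in $I_0$. For $k\in I_1$, all terms of the equation $\sum d_j\,C_j\cdot C_k=0$ are therefore non-negative. Hence $C_i\cdot C_k=0$, and the curves $C_i$ and $C_k$ are disjoint.

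Every $\fa\in\Gamma^*$ satisfies $\fa\cdot C_i=0$ for $i\in I_0$. For $k\in I_1$ we have $-C_k\notin\Gamma$, so there is $\fa_k\in\Gamma^*$ with $\fa_k\cdot C_k>0$. We may replace $\fa$ by $\fa+\epsilon\sum_k\fa_k$ and afterwards let $\epsilon\downarrow0$. Thus it is enough to prove \eqref{eq:goal} when
$$\fa\cdot C_i=0\ \ (i\in I_0),\qquad\fa\cdot C_k>0\ \ (k\in I_1).$$

\vskip6pt
{\it Choosing a representative.} By Lemma \ref{lem:pos}, $\fa$ has a closed representative $\Omega$ which tames $J$ near $Z_1$. The space $Z_0$ is obtained from a disjoint union of closed surfaces by identifying finitely many points. As $\fa$ vanishes on each of these surfaces, it restricts to zero in $H^2(Z_0;\R)$. Since $Z_0$ is a finite complex, it is a neighbourhood retract, and so $\fa$ restricts to zero on some neighbourhood of $Z_0$. There we have $\Omega=d\theta$.

Subtract $d(h\theta)$ from $\Omega$, where $h$ is a cut-off function equal to $1$ near $Z_0$, supported in that neighbourhood and away from $Z_1$. We may then assume that $\Omega=0$ on an open set $U_0\supset Z_0$ which is disjoint from $Z_1$.

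\vskip6pt
{\it Perturbing $\alpha$.} Put
$$G=F+\alpha,\qquad\omega_t=\alpha+t\Omega\quad(t>0).$$
The forms $F+\epsilon\alpha$ have positive square for all $\epsilon$, so $K_G=K_J$. Also
$$G\wedge\omega_t=\alpha\wedge\alpha+t\,G\wedge\Omega .$$
Along $Z_1$ we have $G=F$. Hence there is an open set $U_1\supset Z_1$ on which $\Omega$ tames $J$ and $G\wedge\Omega>0$. We consider three regions.
\begin{itemize}
\item On $U_1$, the form $\omega_t$ tames $J$, because $\alpha$ vanishes on complex lines. So $\omega_t\wedge\omega_t>0$, and also $G\wedge\omega_t>0$.
\item On $U_0$, we have $\omega_t=\alpha$ and $G\wedge\omega_t=\alpha\wedge\alpha\ge0$.
\item On the compact set $M\setminus(U_0\cup U_1)$, we have $\alpha\wedge\alpha>0$. So $\omega_t\wedge\omega_t>0$ and $G\wedge\omega_t>0$ there when $t$ is small.
\end{itemize}
Fix such a $t$. Then $G\wedge\omega_t\ge0$ on $M$, and $\omega_t$ is symplectic on $M\setminus Z_0$.

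On $M\setminus Z_0$ write $\omega_t=g(L\cdot,\cdot)$, and set
$$P=(-L^2)^{1/2},\qquad g_t=(\det P)^{-1/4}\,g(P\cdot,\cdot).$$
The metric $g(P\cdot,\cdot)$ is compatible with $\omega_t$, so $\omega_t$ is self-dual for $g_t$. On $U_0\setminus Z_0$ the form $\omega_t=\alpha$ is already self-dual for $g$. There $P$ is a scalar and $g_t=g$. Thus $g_t$ extends to a smooth metric on $M$ for which $\omega_t$ is closed and self-dual.

Apply Proposition \ref{prop:ineq} to $g_t$, $\omega_t$ and $G$. In view of \eqref{eq:orth},
$$0\le(K_J+c)\cdot[\omega_t]=t\,(K_J+c)\cdot\fa .$$
This is \eqref{eq:goal}, and Theorem \ref{thm1} follows. \qed

\section{Proof of Theorem \ref{thm2}}

Again let $g$ be a $J$-compatible metric with fundamental form $F$, and let $Z=C_1\cup\dots\cup C_n$.

\begin{lem}\label{lem:symp}
Suppose that $\fa\cdot C_i>0$ for all $i$. Then $\fa$ has a closed representative $\Omega$ such that $\omega_t=\alpha+t\Omega$ is symplectic for all small $t>0$. The almost complex structures compatible with $\omega_t$ are homotopic to $J$. If $Z\ne\emptyset$, then $K_{\omega_t}\cdot[\omega_t]>0$.
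\end{lem}

\begin{proof}
Take $\Omega$ from Lemma \ref{lem:pos}. The last step of the proof of Theorem \ref{thm1}, with $Z_0=\emptyset$, shows that $\omega_t\wedge\omega_t>0$ and $G\wedge\omega_t>0$ on $M$ for small $t$, where $G=F+\alpha$. Hence the segments from $F$ to $G$ and from $G$ to $\omega_t$ consist of non-degenerate forms. This gives the homotopy. By Proposition \ref{prop:BZ} and \eqref{eq:Ka}, we get $K_{\omega_t}\cdot[\omega_t]=t\sum m_i\,\fa\cdot C_i$.
\end{proof}

A class $\fa$ as in the lemma need not exist, because different components of $Z$ may cancel in homology. The next lemma shows that this is only a question of signs. We shall use Gordan's alternative: for finitely many vectors in a real vector space, either some linear functional is positive on all of them, or some nontrivial non-negative combination of them is zero.

\begin{lem}\label{lem:sign}
If {\rm(ii)} fails, there are a class $\fa$ and signs $\epsilon_Y=\pm1$, one for each connected component $Y$ of $Z$, such that $\epsilon_Y\,\fa\cdot C_i>0$ whenever $C_i\subset Y$.
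\end{lem}

\begin{proof}
Let $Q=(C_i\cdot C_j)$ be the intersection matrix of the curves in a component $Y$. Call $Y$ {\it positive} if all entries of $Qb$ are positive for some vector $b$.

Suppose that $Y$ is not positive. By Gordan's alternative there is a nonzero vector $d$ with non-negative entries and $Qd=0$. If some entry of $d$ were zero, connectedness would give an index $k$ with $d_k=0$ such that $C_k$ meets a curve $C_j$ with $d_j>0$. Then $(Qd)_k>0$, which is absurd. So all $d_i$ are positive. As in Zariski's lemma, the equation $Qd=0$ gives
$$x^{T}Qx=-\sum_{i<j}(C_i\cdot C_j)\,d_id_j\Big(\frac{x_i}{d_i}-\frac{x_j}{d_j}\Big)^2 .$$
By connectedness, $\ker Q=\R d$, and hence the image of $Q$ is $d^\perp$. Since $Q$ is an integer matrix, we may take $d$ integral. Then $D_Y=\sum d_iC_i$ is an effective divisor with support $Y$. Its class is nonzero because (ii) fails.

Choose $\fa_0$ with $\fa_0\cdot D_Y\ne0$ for each of the finitely many components that are not positive. For such a $Y$, let $\epsilon_Y$ be the sign of $\fa_0\cdot D_Y$. Because the image of $Q$ is $d^\perp$, there is a real combination $B_Y$ of the curves in $Y$ with
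$$(\fa_0+B_Y)\cdot C_i=\frac{\fa_0\cdot D_Y}{\sum_jd_j}\quad\mbox{for all }C_i\subset Y .$$
For a positive $Y$, put $\epsilon_Y=1$ and let $B_Y$ be a large multiple of $\sum b_iC_i$, so that $(\fa_0+B_Y)\cdot C_i>0$ for all $C_i\subset Y$. Distinct components are disjoint, so $\fa=\fa_0+\sum_YB_Y$ has the required property.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}.}
Suppose first that no nonzero effective divisor supported in $Z$ is null-homologous. The classes $C_i$ are rational, so no nontrivial non-negative real combination of them vanishes either. Gordan's alternative gives a class $\fa$ which is positive on every $C_i$. Lemma \ref{lem:symp} then proves the last assertion of the theorem.

Now suppose only that (ii) fails, and take $\fa$ and $\epsilon_Y$ from Lemma \ref{lem:sign}. We reverse $J$ near the components with $\epsilon_Y=-1$ by rotating $F$ about $\alpha$. On $M\setminus Z$ let $\beta$ be the unit self-dual form which completes $F$, $\alpha/|\alpha|$ to an oriented orthonormal frame of $\Lambda_g^+$. Choose a smooth function $\vartheta$ on $M$ which, near each component $Y$, equals $0$ if $\epsilon_Y=1$ and $\pi$ if $\epsilon_Y=-1$. Then
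$$F'=\cos\vartheta\,F+\sin\vartheta\,\beta$$
is a smooth unit self-dual form on $M$, orthogonal to $\alpha$.

The form $F'$ defines a $g$-compatible almost complex structure $J'$ for which $\alpha$ is anti-invariant, and $J'=\epsilon_YJ$ near $Y$. As $J'$-holomorphic curves, the $C_i\subset Y$ have classes $\epsilon_YC_i$. So $\fa$ is positive on all of them. Lemma \ref{lem:symp}, applied to $J'$, shows that $\alpha+t\Omega$ is symplectic for small $t>0$. This proves (i). \qed

\begin{rem}\label{rem:ell}{\rm
Let $D=\sum d_iC_i$ be a divisor as in (ii), and suppose that it contains no embedded sphere of square $-1$. Then $D\cdot C_i=0$ and $K_J\cdot D=0$. If the support is irreducible, the adjunction formula shows that it is an embedded torus or a rational curve with one singular point. Otherwise each $C_i^2$ is negative, and adjunction gives $K_J\cdot C_i\ge0$. Hence $K_J\cdot C_i=0$, and each $C_i$ is an embedded sphere of square $-2$. In both cases $D$ has the numerical type of a fibre of an elliptic surface.

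This alternative does occur on non-symplectic manifolds. Let $N$ be a circle bundle with nonzero Euler number over a surface of genus at least $2$. Then $S^1\times N$ is a non-K\"ahler elliptic surface with $p_g>0$. It has no symplectic form, since $N$ does not fibre over the circle \cite{FV}.}
\end{rem}

\begin{rem}{\rm
W. Zhang \cite[\S4]{Zh} asked whether a nonzero closed anti-invariant form on the K3 surface or on $T^4$ can have zeros. These manifolds have no nonzero basic class. By the last assertion of Lemma \ref{lem:symp}, any such example must therefore satisfy (ii). We have not excluded that possibility, so the question is reduced but not settled.}
\end{rem}

\section{Proof of Corollary \ref{cor}}

For $b^+\ge2$, let $\mathcal S\subset H^2(M;\R)$ be the span of the basic classes. The cup product is positive definite on $H_J^-$. So Theorem \ref{thm1} gives
\begin{equation}\label{eq:bound}
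h^-(M)\le b^+(\mathcal S^\perp),
\end{equation}
where $b^+(\mathcal S^\perp)$ is the largest dimension of a positive definite subspace of $\mathcal S^\perp$.

\vskip6pt
\noindent{\bf Proof of (a).}
Positive Kodaira dimension means that $M=X\#k\overline{\C P}{}^2$, where $(X,\omega_X)$ is a minimal symplectic manifold with $K_X^2\ge0$ and $K_X\cdot[\omega_X]>0$. Let $E$ be the sum of the exceptional classes. There is an orientation-preserving diffeomorphism of $M$ which fixes $H^2(X;\R)$ and reverses each exceptional class. Hence $M$ has symplectic forms $\omega_\pm$ with canonical classes $K_X\pm E$, and $[\omega_\pm]\cdot[\omega_X]>0$.

Let $b^+\ge2$. Then $K_X\in\mathcal S$. A positive definite subspace of dimension $b^+$ has negative definite orthogonal complement, so it cannot be orthogonal to $K_X$. Thus \eqref{eq:bound} gives $h^-(M)\le b^+-1$.

Let $b^+=1$, and suppose that $\alpha\not\equiv0$ is closed and anti-invariant for some $J$. Changing its sign if necessary, we may assume that $[\alpha]$ lies in the same component of the positive cone as $[\omega_X]$ and $[\omega_\pm]$. Propositions \ref{prop:SW}(2) and \ref{prop:ineq}, with $G=F$, together with \eqref{eq:Ka}, give
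$$-(K_X\pm E)\cdot[\alpha]\ge0 .$$
Hence $K_X\cdot[\alpha]\le0$. But $K_X$ is a nonzero vector in the closure of that component, so $K_X\cdot[\alpha]>0$. This contradiction proves $h^-(M)=0$.

A K\"ahler surface of positive Kodaira dimension satisfies the hypothesis. Its complex structure has $h_J^-=2p_g=b^+-1$, so the bound is attained. \qed

\vskip6pt
\noindent{\bf Proof of (b).}
We use the manifolds of Gompf and T. Mrowka \cite{GM}; see also \cite[\S3.3]{GS}. Let $F_1,F_2,F_3$ be the standard flat hyperk\"ahler forms on $T^4$. Let $X$ be the Kummer surface obtained by resolving $T^4/\pm1$ for the complex structure of $F_3$. It contains three tori $T_1,T_2,T_3$ which are fibres of three disjoint nuclei. They are images of coordinate 2-tori in $T^4$, numbered so that $T_i$ is holomorphic for the complex structure of $F_i$.

For odd $p_i\ge1$, let $M=X(p_1,p_2,p_3)$ be the result of logarithmic transformations of multiplicity $p_i$ on $T_i$. It is homeomorphic to $X$, and its diffeomorphism type depends only on the multiplicities \cite{GM,GS}. By the formula of R. Fintushel and R. Stern \cite{FS}, its basic classes are
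$$\sum_{i=1}^3\frac{k_i}{p_i}\,T_i,\qquad k_i\mbox{ even},\quad|k_i|<p_i .$$
There are $p_1p_2p_3$ of them. If exactly $j$ of the $p_i$ exceed $1$, then $\mathcal S$ is isotropic of dimension $j$, and \eqref{eq:bound} gives $h^-(M)\le3-j$. For each $j=1,2,3$ there are infinitely many diffeomorphism types. The case $j=3$ gives the value $0$. It remains to attain the bound for $j=1$ and $j=2$.

Recall Kodaira's model of the transformation. On $\{|w|<\epsilon\}\times\C/\Lambda$, with coordinates $(w,z)$, choose a primitive $\lambda\in\Lambda$. Take the quotient of $\{|v|^p<\epsilon\}\times\C/\Lambda$ by the free action
$$(v,\zeta)\mapsto(e^{2\pi i/p}v,\ \zeta+\lambda/p),$$
and glue it in by
$$w=v^p,\qquad z=\zeta-\frac{\lambda}{2\pi i}\log v .$$
Both the complex structure and the form $dw\wedge dz=p\,v^{p-1}dv\wedge d\zeta$ extend over the new fibre. Applying this to the elliptic curve $T_3\subset X$ shows that $X(1,1,p_3)$ is a complex surface with a nonzero holomorphic 2-form. Hence $h^-(X(1,1,p_3))=2$ for $p_3>1$.

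Next choose a K\"ahler form $\alpha$ on $X$ which equals $F_3$ outside small neighbourhoods of the exceptional curves, and in particular near $T_1\cup T_2$. The form $F_1+iF_2$ extends to a nowhere vanishing holomorphic 2-form on $X$. So $F_1$ and $F_2$ are self-dual for the K\"ahler metric, pointwise independent, and orthogonal to $\alpha$.

Let $\vartheta$ be a smooth function equal to $0$ near $T_1$ and to $\pi/2$ near $T_2$. Let $J$ be the metric compatible structure whose fundamental form is the normalization of $\cos\vartheta\,F_1+\sin\vartheta\,F_2$. Then $\alpha$ is $J$-anti-invariant. Near $T_1$ and $T_2$ the structure $J$ is constant, and $\alpha={\rm Re}(dw\wedge dz)$ in product coordinates as above. Hence $J$ and $\alpha$ extend to $X(p_1,p_2,1)$. This gives $h^-(X(p_1,p_2,1))=1$ for $p_1,p_2>1$. \qed

\vskip6pt
\noindent{\bf Proof of (c).}
Suppose that $\alpha\not\equiv0$ is closed and anti-invariant for some $J$ on $S^1\times N$. Write
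$$[\alpha]=\xi+[dt]\cup\phi,\qquad\xi\in H^2(N;\R),\quad\phi\in H^1(N;\R).$$
Since $[\alpha]^2>0$, we have $\phi\ne0$. As $N$ is hyperbolic, the Thurston norm $\|\cdot\|$ is non-degenerate \cite{Th2}. Choose a rational class $\phi'$ with $\|\phi-\phi'\|<\|\phi'\|$.

By I. Agol's theorems \cite{Ag1,Ag2}, there is a finite cover $q:N'\to N$ with $b_1(N')\ge2$ such that $q^*\phi'$ lies in the closed cone over a fibred face. Let $e\in H^2(N';\R)$ be the Euler class of that face. Then $|e\cdot\gamma|\le\|\gamma\|$ for all $\gamma\in H^1(N';\R)$, with equality on the closed cone \cite{Th2}. Pull-back by $q$ multiplies the norm by $\deg q$ \cite[Corollary 6.13]{Ga}. Therefore
$$|e\cdot q^*\phi|\ge(\deg q)\big(\|\phi'\|-\|\phi-\phi'\|\big)>0 .$$

The manifold $S^1\times N'$ has $b^+=b_1(N')\ge2$. By W. Thurston's construction \cite{Th1} it carries, for either orientation, a symplectic form whose canonical class is the pull-back of $\pm e$. This is a basic class, and its product with the pull-back of $[\alpha]$ is $\pm\,e\cdot q^*\phi\ne0$. That contradicts Theorem \ref{thm1} for the pull-backs of $J$ and $\alpha$. \qed

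\end{document}
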